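# Dimers and double random currents: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duminil-Copin and Lis proved that a local map sends the dimer model on a decoration of a planar graph to the double random current. We give a short proof from the definitions: both weights are sums over vertex spins, and the two sums agree term by term and edge by edge. The identification of the height function with the nesting field, and the Dobrushin versions of both results, follow from the same computation.

## 1. Previous work and what is new

Theorems 1, 2 and 3 below are Theorems 1.1, 1.2 and 1.7 of Duminil-Copin and Lis [DL]. The first is their main result. Its proof passes through a third model, Talaska's alternating flows [T], and relies on Lis's paper [L1]. It has four parts:

1. a formula for the double current in terms of the number of even subgraphs of its support [L1, Theorem 3.2];
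2. the evaluation of that number by means of a spanning forest [L1, §4];
3. an enumeration of the alternating flows above a given current [L1, Theorem 4.1], which requires showing, by repeatedly peeling off outer boundaries, that each nontrivial cluster has exactly two alternating orientations;
4. a many-to-one map from dimer covers to alternating flows [DL, Theorem 2.2].

I know of no simpler proof in the literature. The correspondence is reviewed and developed in [DLQ]. The related correspondences in [D, BdT, L2] concern the six-vertex model or a different dimer graph.

**What is new is the proof.** We encode dimer covers bijectively by spins subject to one local rule, and compare the two models before summing over the vertex spins. This removes the alternating flows and both global counts, of even subgraphs and of orientations. The proof of Theorem 1 never mentions a cluster. Its only outside input is that the even subgraphs of a plane graph are the interfaces of two-colourings of its faces.

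Several ingredients are known. Step 1 uses the identity behind the high-temperature expansion, and superposing a reference matching is classical. The one-edge arithmetic also occurs in [L1]. Pairs of vertex and face spins describe the six-vertex model and its height function; see [BdT, L2, DLQ] and the work of Rys and Nienhuis cited in [L2]. Putting spins on the clusters of a double current, in the manner of Edwards and Sokal, appears in [L2, DLQ].

## 2. The theorem

Let $G=(V,E)$ be a finite simple plane graph. Isolated vertices play no role and are deleted. Fix $x_e\in[0,1)$ for each edge. The value $x_e=1$ makes a dimer weight infinite, and is treated as a limit at the end of §3.

**Currents.** A *current* is a map $\omega:E\to\{0,\mathrm{odd},\mathrm{even}\}$. Its *source set* $\partial\omega$ consists of the vertices that meet an odd number of odd edges. Its weight is $w(\omega)=\prod_e w_e(\omega_e)$, where

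$$w_e(0)=\sqrt{1-x_e^2},\qquad w_e(\mathrm{even})=1-\sqrt{1-x_e^2},\qquad w_e(\mathrm{odd})=x_e.$$

Currents are added edge by edge like nonnegative integers, with "even" meaning positive and even. The *double random current* $\mathbf P^B_{\text{d-curr}}$ is the law of $\omega'+\omega''$, where $\omega'$ and $\omega''$ are independent, have source sets $B$ and $\emptyset$, and are sampled proportionally to $w$.

**Dimers.** Let $D$ be a finite plane directed graph in which every vertex has both incoming and outgoing arcs. Around a vertex, the arcs form maximal runs that are alternately outgoing and incoming. Replace the vertex by a small cycle of *short edges*, with one white vertex for each outgoing run and one black vertex for each incoming run. Attach each run to its vertex. The result is a bipartite plane graph $D^d$.

A *dimer cover* $M$ is a perfect matching of $D^d$, and an arc is *occupied* if it belongs to $M$. The weight $\mathrm{wt}(M)$ is the product of the weights of the occupied arcs; short edges have weight 1.

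Form $\vec G$ by replacing each edge $e$ of $G$ with three parallel arcs. The middle arc is directed arbitrarily, and the two side arcs are directed the opposite way. Their weights, in order, are

$$x_e,\qquad y_e=\frac{2x_e}{1-x_e^2},\qquad x_e.$$

The graph $G^d$ of [DL] is $(\vec G)^d$. Let $\mathbf P_{\rm dim}$ be the probability measure on its dimer covers proportional to $\mathrm{wt}$. Define a current $\pi(M)$ by recording whether the number of occupied arcs of each edge is zero, odd, or positive and even.

> **Theorem 1.** $\pi_*\mathbf P_{\rm dim}=\mathbf P^\emptyset_{\text{d-curr}}$.

## 3. Proof

A *colouring* of a finite plane graph assigns a sign $\pm1$ to each face, with $+1$ on the unbounded face. Its *interface* is the set of edges with different signs on their two sides. We use the standard fact behind Peierls contours:

**(P)** *Taking the interface is a bijection from colourings to edge sets in which every vertex has even degree.*

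### Step 1. The double current as a spin sum

On currents with source set $B$, the measure $\mathbf P^B_{\text{d-curr}}$ is proportional to

$$K(\omega)=\sum_{\omega'+\omega''=\omega}w(\omega')\,w(\omega'')\,\mathbf 1\{\partial\omega''=\emptyset\},$$

since $\partial\omega'=B$ is then automatic. Substitute

$$\mathbf 1\{\partial\omega''=\emptyset\}=2^{-|V|}\sum_{\sigma\in\{\pm1\}^V}\ \prod_{uv:\ \omega''_{uv}=\mathrm{odd}}\sigma_u\sigma_v.$$

For fixed $\sigma$, the sum over $\omega',\omega''$ factorises over the edges. This gives

$$2^{|V|}K(\omega)=\sum_\sigma\prod_{e\in E}W_e(\omega,\sigma),\tag{1}$$

where, for $e=uv$,

$$W_e(\omega,\sigma)=\begin{cases}1-x_e^2&\text{if }\omega_e=0,\\ x_e\,(1+\sigma_u\sigma_v)&\text{if }\omega_e=\mathrm{odd},\\ x_e^2\,(1+\sigma_u\sigma_v)&\text{if }\omega_e=\mathrm{even}.\end{cases}$$

Indeed, a zero sum has weight $w_e(0)^2$. An odd sum has exactly one odd summand, and the two possible values of the other summand have total weight 1. For a positive even sum, either both summands are odd, which gives $x_e^2\sigma_u\sigma_v$, or neither is, which gives $1-w_e(0)^2=x_e^2$.

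### Step 2. Dimer covers as spins

**Lemma.** *The dimer covers of $D^d$ are in bijection with the pairs $(\sigma,\tau)$, where $\sigma$ assigns signs to the vertices of $D$, $\tau$ is a colouring of $D$, and every arc $uv$ with left face $\ell$ and right face $r$ satisfies*

$$\tau_\ell\ne\tau_r\quad\Longrightarrow\quad\sigma_u=\sigma_v=\tau_r.\tag{2}$$

*The occupied arcs are those with $\tau_\ell\ne\tau_r$.*

*Proof.* The faces of $D^d$ are the interiors of the small cycles and the faces of $D$. An unconstrained pair $(\sigma,\tau)$ is therefore a colouring of $D^d$. Let $M_0$ be the dimer cover formed by the short edges that go counterclockwise from white to black. By (P),

$$M=M_0\,\triangle\,\mathrm{interface}(\sigma,\tau)$$

runs bijectively over the edge sets with all degrees odd. We check when all degrees equal 1.

Let $p$ be a vertex on the cycle of $v$. Its $k$ arcs all point the same way. Looking in that direction, let $t_0,\dots,t_k$ be the signs of the faces beside these arcs, from left to right. The edge of $M_0$ at $p$ is on our left: if $p$ is white we look outwards and this edge lies counterclockwise from $p$, while if $p$ is black we look inwards and it lies clockwise. So this edge separates the signs $\sigma_v$ and $t_0$, and the other short edge at $p$ separates $t_k$ and $\sigma_v$. Hence the edges of $M$ at $p$ correspond to the sign changes in the sequence

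$$-\sigma_v,\ t_0,\ t_1,\ \dots,\ t_k,\ \sigma_v.$$

There is exactly one change if and only if no step goes from $\sigma_v$ to $-\sigma_v$. The first and last steps cannot do so. Thus $p$ has degree 1 if and only if no arc at $p$ has $(\tau_\ell,\tau_r)=(\sigma_v,-\sigma_v)$. Imposed at every $p$, this is (2). ∎

### Step 3. One edge

Apply the lemma to $\vec G$. Its faces are those of $G$, together with two thin faces for each edge. The signs $\tau$ of the faces of $G$ on the two sides of $e$ differ exactly when $\pi(M)_e$ is odd. By (P), $\pi(M)$ has no sources and determines $\tau$ on the faces of $G$.

Fix a sourceless current $\omega$, and hence $\tau$ on the faces of $G$. Fix also $\sigma$. To specify a cover $M$ with $\pi(M)=\omega$ and vertex spins $\sigma$, it remains to choose the signs of the thin faces. These choices are made separately for each edge $e=uv$. Write $x=x_e$ and $y=y_e$.

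If $\omega_e=0$, there is one choice, of weight 1.

Otherwise (2) requires $\sigma_u=\sigma_v$; call this sign $s$. Number the arcs of $e$ consecutively $1,2,3$, so that arc 1 has a face $f$ of $G$ on its right, and cross them starting from $f$. Rule (2) says that the sign may change only from $s$ to $-s$ at arcs 1 and 3, and only from $-s$ to $s$ at arc 2. The possible sets of occupied arcs are therefore:

| | $\omega_e=\mathrm{odd}$ | $\omega_e=\mathrm{even}$ |
|---|---|---|
| $\tau_f=s$ | $\{1\},\ \{3\},\ \{1,2,3\}$ | $\{1,2\}$ |
| $\tau_f=-s$ | $\{2\}$ | $\{2,3\}$ |

Since $2x+x^2y=y$, both rows give total weight $y$ in the odd case and $xy$ in the even case. In every case, then, the edge contributes $W_e(\omega,\sigma)/(1-x_e^2)$. Hence

$$\sum_{M:\ \pi(M)=\omega,\ \sigma(M)=\sigma}\mathrm{wt}(M)=\prod_{e\in E}\frac{W_e(\omega,\sigma)}{1-x_e^2}.\tag{3}$$

Summing over $\sigma$ and comparing with (1) gives

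$$\prod_{e\in E}(1-x_e^2)\sum_{M:\ \pi(M)=\omega}\mathrm{wt}(M)=2^{|V|}K(\omega).\tag{4}$$

This proves Theorem 1. ∎

The rescaled dimer weights in (4) are polynomials in the $x_e$. Their total is $2^{|V|}\big(\sum_{\partial\omega=\emptyset}w(\omega)\big)^2\ge 2^{|V|}$. So the measures and the theorem extend by continuity to $x_e\in[0,1]$.

## 4. The two companion theorems

### The nesting field

A *cluster* of $\omega$ is a connected component of $(V,\{e:\omega_e\neq0\})$. For a cluster $C$ of a sourceless current, let $\tau^C$ be the colouring of $G$ whose interface is the set of odd edges of $C$. The *nesting field* is the function on faces

$$\mathcal S=\sum_C\xi_C\,\frac{1-\tau^C}{2},\tag{5}$$

where, given $\omega$, the $\xi_C$ are independent uniform signs.

The reference form used in [DL] to define the dimer height function $h$ vanishes on arcs. So, on the faces of $\vec G$, the height is zero on the unbounded face and satisfies

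$$h(\ell)-h(r)=\mathbf 1\{\text{the arc is occupied}\}\tag{6}$$

for each arc with left face $\ell$ and right face $r$.

> **Theorem 2.** With $h$ restricted to the faces of $G$, the pair $(\pi(M),h)$ under $\mathbf P_{\rm dim}$ has the law of $(\omega,\mathcal S)$ under $\mathbf P^\emptyset_{\text{d-curr}}$.

*Proof.* Condition on $\pi(M)=\omega$. By (3), $\sigma$ is uniform among the spin configurations that are constant on clusters. Its values $\sigma_C$ are thus independent uniform signs.

On the faces of $G$ we have $\tau=\prod_C\tau^C$. A cluster $C$ is connected and avoids the interfaces of all other clusters. Hence $\prod_{C'\ne C}\tau^{C'}$ takes a single value $\varepsilon_C$ on the faces touching $C$. This value depends only on $\omega$, so we may take $\xi_C=\varepsilon_C\sigma_C$ in (5). We claim that then $h=\mathcal S$.

By (2), the right side of (6) equals $\frac12\sigma_u(\tau_r-\tau_\ell)$, where $u$ is either endpoint of the arc. Let $f,g$ be the faces of $G$ on the two sides of an edge at $u$, and let $C$ be the cluster of $u$. Summing across the arcs of this edge gives

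$$h(g)-h(f)=\tfrac12\sigma_u(\tau_f-\tau_g)=\tfrac12\xi_C(\tau^C_f-\tau^C_g)=\mathcal S(g)-\mathcal S(f).$$

Both functions vanish on the unbounded face, so they are equal. ∎

### Dobrushin boundary conditions

Let $a\ne b$ lie on the unbounded face and in the same component of $G$. Add to $\vec G$, in that face, an arc $e_*$ from $b$ to $a$ of weight 1. Let $G_*$ be $G$ with the corresponding extra edge. Apply the construction $D\mapsto D^d$ to the enlarged directed graph, and let $\mathbf P^{(a,b)}_{\rm dim}$ be its dimer measure conditioned on $e_*$ being occupied. The map $\pi$ ignores $e_*$.

Declaring $e_*$ odd turns a current with sources $\{a,b\}$ into a sourceless current on $G_*$. Its nesting field is given by (5) on $G_*$, except that $\xi_{C_0}=1$ for the cluster $C_0$ containing $a$ and $b$.

Define $h$ by (6), as in [DL, §2]. (Among the faces of $G_*$, the reference matching of [DL, §1.5] changes the height only on the new one.) To fix the sign convention, let $\kappa=1$ if the unbounded face is on the right of $e_*$, and $\kappa=-1$ otherwise. Thus $\kappa h$ is the height normalised to increase by 1 when $e_*$ is crossed from outside.

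> **Theorem 3.** We have $\pi_*\mathbf P^{(a,b)}_{\rm dim}=\mathbf P^{\{a,b\}}_{\text{d-curr}}$. Moreover, on the faces of $G_*$, the pair $(\pi(M),\kappa h)$ has the law of $(\omega,\mathcal S)$.

*Proof.* Step 1 holds for any sources, and the lemma applies to the enlarged directed graph. As in Step 3, $\omega=\pi(M)$ has sources $\{a,b\}$ and determines $\tau$ on the faces of $G_*$. The only change is that rule (2) at $e_*$ imposes $\sigma_a=\sigma_b=\kappa$.

The odd edges of $\omega$ connect $a$ to $b$, so every nonzero term of (1) already has $\sigma_a=\sigma_b$. By the symmetry $\sigma\mapsto-\sigma$, the new constraint halves the sum, for every $\omega$. This proves the first claim.

The proof of Theorem 2 now applies on $G_*$, with $\sigma_{C_0}=\kappa$ and the other cluster spins independent and uniform. Since $C_0$ touches the unbounded face, $\varepsilon_{C_0}=1$. So $h$ is given by (5) with $\xi_{C_0}=\kappa$, and multiplying by $\kappa$ proves the second claim. ∎

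## 5. Planarity is needed

Remark 2 of [DL] mentions an extension of Theorem 1 to orientable surfaces. Such an extension requires a change in the statement, as the following example shows.

Take a square grid on the torus, with $0<x_e<1$. Let $\omega$ be odd on one horizontal circle, even on one vertical circle, and zero elsewhere. It has positive double-current probability. Suppose that $\omega=\pi(M)$.

Around each vertex of $G$ the occupied arcs alternate between incoming and outgoing, because the cycle vertices between two consecutive ones are matched in pairs. Follow the western occupied arc of each edge along the vertical circle. By alternation, its direction (up or down) is preserved at every vertex except the crossing with the horizontal circle, where it is reversed. This is impossible, so $\omega$ is not in the image of $\pi$.
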